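# Exceptional levels and large coupling asymptotics for a periodic Schrödinger operator perturbed by a potential of variable sign

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\lambda$ lie in a spectral gap of a periodic Schrödinger operator $H$. In every dimension we construct smooth decaying potentials $V\not\equiv0$ such that $\lambda$ is not an eigenvalue of $H+tV$ for any real $t$. This solves the completeness problem of Deift and Hempel in the negative. For potentials of variable sign with power behaviour at infinity, we find the asymptotics of the complex coupling constants at which $\lambda$ is an eigenvalue. We deduce two-sided bounds for the number of real ones and show that both bounds are attained on a periodic graph.

*Key words:* periodic Schrödinger operator, spectral gap, perturbation of variable sign, weak Schatten classes.

## 0. Introduction

**1.** A periodic Schrödinger operator $H$ models an electron in a crystal, and a decaying potential $V$ models an impurity. The impurity may create eigenvalues in the gaps of $\sigma(H)$. Fix a point $\lambda$ in a bounded gap. We call $z\in\mathbb C$ a *critical coupling* if $\lambda$ is an eigenvalue of $H+zV$, and we put

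$$N(\lambda,\tau)=\sum_{0<t<\tau}\dim\ker(H+tV-\lambda).\tag{0.1}$$

If $V$ has a fixed sign, the eigenvalues of $H+tV$ are monotone in $t$, and the critical couplings are the reciprocal eigenvalues of a compact self-adjoint operator. If $V$ changes sign, the eigenvalues move in both directions and critical couplings may be non-real. Two questions then arise, going back to Deift and Hempel [DH] and to Alama, Deift and Hempel [ADH].

(A) *The completeness problem.* Does every decaying $V\not\equiv0$ have a real critical coupling? If it has none, $\lambda$ is called an *exceptional level*.

(B) Suppose that

$$V(x)=|x|^{-d/p}\big(\vartheta(x/|x|)+o(1)\big),\quad |x|\to\infty,\qquad \vartheta\in C(\mathbb S^{d-1}).\tag{0.2}$$

Is the growth of $N(\lambda,\tau)$ still given by a phase volume?

We obtain the following answers.

*1) Theorem 1.3 shows that the answer to* (A) *is negative in every dimension. For every periodic $H$ in $L_2(\mathbb R^d)$, every point of the lower half of a bounded gap is an exceptional level for some smooth decaying $V\not\equiv0$. If $d=1$, this holds at every point of the gap.*

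*2) Theorem 1.1 shows that under* (0.2) *the phase volume counts the complex critical couplings. They concentrate along the real axis, and the number near $(0,\tau)$ is*

$$\tau^p\big(\Gamma^\uparrow+\Gamma^\downarrow+o(1)\big),\qquad\tau\to+\infty,$$

*where $\Gamma^\uparrow,\Gamma^\downarrow$ correspond to the two directions of motion. Asymptotically, $\tau^{-p}N(\lambda,\tau)$ lies between $|\Gamma^\uparrow-\Gamma^\downarrow|$ and $\Gamma^\uparrow+\Gamma^\downarrow$. By Theorem 1.2, both values occur on a periodic graph, for a single potential at different levels.*

**2.** For perturbations of *fixed sign*, the asymptotics of (0.1) in $L_2(\mathbb R^d)$ were found by Alama, Deift and Hempel [ADH], Hempel [H] and Birman [B]. Korotyaev and Sloushch [KS] treated periodic graphs; see also Gao [Ga].

For perturbations of *variable sign*, real critical couplings were shown to exist under additional assumptions, such as compact support or sufficiently fast decay; see [DH], [GS], [ADH]. Levendorskiĭ [L] bounded $N$ from below by a difference of phase volumes. Safronov counted the passages in each direction when one direction dominates [S1], and found the asymptotics of the difference of the two counts [S2]. None of this decides (A) or (B) when the two directions compensate each other. We know of no earlier example of an exceptional level for $-\Delta+Q$ with a bounded decaying perturbation.

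For the one-dimensional *Dirac operator*, Elton, Levitin and Polterovich [ELP] showed that odd potentials have no real critical couplings at zero energy. Part 1) of Theorem 1.2 is a lattice analogue of their observation. It depends on a symmetry of the spectrum which the semibounded operator $-\Delta+Q$ cannot have.

**3.** Our starting point is the main idea of [KS]. A slowly varying weight commutes with functions of a periodic operator modulo the separable ideal $\mathfrak S^0_{p,\infty}$, and this ideal does not affect spectral asymptotics. In [KS] the idea is applied to a self-adjoint Birman–Schwinger operator. Here it shows that the non-self-adjoint Birman–Schwinger operator is, modulo $\mathfrak S^0_{p,\infty}$, an orthogonal sum of two self-adjoint ones. One summand describes ascending eigenvalues and the other descending ones.

The remainder does not change the number of critical couplings to leading order, but it decides whether they are real. To produce an exceptional level, we pair each critical coupling with one of the opposite direction, supplied by a distant bump, and push the pair off the real axis. That eigenvalues of opposite type can leave the axis on collision is M. G. Krein's principle. The decoupling of distant bumps is familiar from Klaus [Kl], and our genericity argument is in the spirit of Uhlenbeck [U].

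**4.** We write $a_\pm=(|a|\pm a)/2$ and set $a_\pm^{-p}=0$ when $a_\pm=0$. For a compact operator $A$, $n(s,A)$ is the number of singular values greater than $s$. If $A=A^*$, then $n_\pm(s,A)$ is the number of eigenvalues of $\pm A$ greater than $s$. All potentials are real.

The results are stated in §1. Auxiliary facts on compact operators and critical couplings are collected in §2. The theorems are proved in §3.

## 1. Main result

**1. The unperturbed operator.** We consider two cases, with $d\ge1$ and a bounded $\mathbb Z^d$-periodic potential $Q$.

- (C) $H=-\Delta+Q$ in $L_2(\mathbb R^d)$.
- (G) $H=\Delta+Q$ in $\ell_2(X)$. Here $X\subset\mathbb R^d$ is the vertex set of a connected, locally finite, $\mathbb Z^d$-periodic graph, possibly with multiple edges, and $\Delta u(x)=\sum_{y\sim x}(u(x)-u(y))$.

**2. Spectral decomposition.** Let $\Omega=[0,1)^d$. Cutting into the cells $\Omega+n$ identifies the Hilbert space with $\ell_2(\mathbb Z^d;\mathfrak h)$, where $\mathfrak h=L_2(\Omega)$ or $\ell_2(X\cap\Omega)$. Let $\Phi$ be the unitary discrete Fourier transform. Then $\Phi H\Phi^*$ is multiplication by a self-adjoint operator $h(k)$ in $\mathfrak h$, $k\in\mathbb T^d=[-\pi,\pi]^d$. Denote its eigenvalues by $E_s(k)$.

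Throughout, $(\Lambda_1,\Lambda_2)$ is a gap with $\Lambda_1,\Lambda_2\in\sigma(H)$, and $\lambda\in(\Lambda_1,\Lambda_2)$. Put

$$\rho_\pm(\lambda)=\frac1{(2\pi)^d}\sum_s\int_{\mathbb T^d}(\lambda-E_s(k))_\pm^{-p}\,dk .$$

These numbers are positive. They are finite in case (G), and for $p>d/2$ in case (C).

**3. The perturbation.** Let $V$ be bounded and tend to zero at infinity. Then $z$ is a critical coupling if and only if $1/z$ is an eigenvalue of the compact operator $V(\lambda-H)^{-1}$. The *multiplicity* of $z$ is the algebraic multiplicity of this eigenvalue. It is at least $\dim\ker(H+zV-\lambda)$. Critical couplings are always counted with multiplicity.

Under condition (0.2) we set

$$\Theta_\pm=\frac1d\int_{\mathbb S^{d-1}}\vartheta_\pm^p\,dS,\qquad \Gamma^\uparrow=\rho_+(\lambda)\Theta_+,\qquad\Gamma^\downarrow=\rho_-(\lambda)\Theta_- .$$

**4. Main result.**

**Theorem 1.1.** *Let* (0.2) *hold with $p>1$, and also with $p>d/2$ in case* (C). *Let $0<\varepsilon<\pi/2$. As $\tau\to+\infty$, the number of critical couplings with $|z|<\tau$ and $\varepsilon\le|\arg z|\le\pi-\varepsilon$ is $o(\tau^p)$, and*

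$$\#\{z:\ |z|<\tau,\ |\arg z|<\varepsilon\}=\tau^p\big(\Gamma^\uparrow+\Gamma^\downarrow+o(1)\big).\tag{1.1}$$

*Moreover,*

$$|\Gamma^\uparrow-\Gamma^\downarrow|\le\liminf_{\tau\to\infty}\frac{N(\lambda,\tau)}{\tau^p}\le\limsup_{\tau\to\infty}\frac{N(\lambda,\tau)}{\tau^p}\le\Gamma^\uparrow+\Gamma^\downarrow.\tag{1.2}$$

To show that (1.2) is sharp, consider the graph $G_d$ with vertices $a_n=n-\frac34e_1$ and $b_n=n-\frac14e_1$, $n\in\mathbb Z^d$. Join $b_n$ to $a_n$ by $2d$ edges. Join $b_n$ by one edge to $a_{n+e_1}$ and to each $a_{n\pm e_j}$, $2\le j\le d$. Every vertex has degree $\lambda_0=4d-1$. The band functions of $H=\Delta$ are

$$\lambda_0\pm\Big|2d+e^{ik_1}+2\sum_{j\ge2}\cos k_j\Big|,$$

so $(\lambda_0-1,\lambda_0+1)$ is a gap.

**Theorem 1.2.** *Let $H=\Delta$ on $G_d$.*

*1) If a decaying potential $V$ is odd in $x_1$, then $\lambda_0\notin\sigma(H+tV)$ for all $t\in\mathbb R$.*

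*2) Let $d=1$, $p>1$ and $V(x)=|x|^{-1/p}\operatorname{sgn}x$. Then $N(\lambda,\tau)=\tau^p(\Gamma^\uparrow+\Gamma^\downarrow+o(1))$ for almost every $\lambda$ in the gap.*

Our principal result concerns the continuous operator.

**Theorem 1.3.** *In case* (C), *assume one of the following:*

*a) $I=[0,\infty)$;*

*b) $I=\mathbb R$, and either $d=1$ or $\lambda<(\Lambda_1+\Lambda_2)/2$.*

*Let $V_0\in C_0^\infty(\mathbb R^d)$ and $R>0$ be arbitrary. Then there is $V\in C^\infty(\mathbb R^d)$, equal to $V_0$ for $|x|\le R$, such that*

$$\lambda\notin\sigma(H+tV)\quad\text{for all }t\in I.$$

*The function $V$ and all its derivatives tend to zero at infinity, and $V\in L_q(\mathbb R^d)$ for some $q<\infty$.*

**Comments.**

- Since $V_0$ is arbitrary, no condition on $V$ in a bounded region can guarantee completeness.
- The lower bound in (1.2) is of the known type [L], [S2], and we include a short proof. The new parts of Theorem 1.1 are (1.1) and the upper bound. If $\vartheta$ has a fixed sign the two bounds coincide, even when $V$ changes sign infinitely often.
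- If $\vartheta\not\equiv0$, then $\Gamma^\uparrow-\Gamma^\downarrow$ is strictly decreasing in $\lambda$. Hence a gap contains at most one exceptional level under the assumptions of Theorem 1.1. By Theorem 1.2, that level can occur.
- In case (C) we do not determine the asymptotics of $N$ when $\vartheta$ changes sign, and the potential of Theorem 1.3 is not claimed to satisfy (0.2). We also leave open the case $I=\mathbb R$, $d\ge2$, $\lambda\ge(\Lambda_1+\Lambda_2)/2$.

## 2. Preliminaries

**1. Compact operators.** The class $\mathfrak S_{p,\infty}$ is defined by finiteness of the quasinorm $\sup_{s>0}s\,n(s,A)^{1/p}$. Its separable subclass $\mathfrak S^0_{p,\infty}$ is defined by $n(s,A)=o(s^{-p})$ as $s\to0$. The upper and lower limits of $s^pn(s,A)$ and $s^pn_\pm(s,A)$ as $s\to0$ are continuous in the quasinorm. They are unchanged by perturbations from $\mathfrak S^0_{p,\infty}$, self-adjoint ones in the case of $n_\pm$; see [KS, §2]. When the limits exist we denote them by $\mathcal D_p(A)$ and $\mathcal D_p^\pm(A)$.

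The next statement is a consequence of classical results of Gohberg, Krein and Matsaev.

**Proposition 2.1.** *Let $p>1$, $K\in\mathfrak S_{p,\infty}$ and $\operatorname{Im}K\in\mathfrak S^0_{p,\infty}$, and suppose that $\mathcal D^+_p(\operatorname{Re}K)$ exists. Then the eigenvalues $\zeta_j$ of $K$ satisfy, as $s\to0$,*

$$\#\{j:|\operatorname{Im}\zeta_j|>s\}=o(s^{-p}),\qquad s^p\,\#\{j:\operatorname{Re}\zeta_j>s\}\to\mathcal D_p^+(\operatorname{Re}K).$$

*Proof.* Let $\{e_j\}$ be a Schur orthonormal system for the nonzero eigenvalues of $K$, and put $Z=\sum\zeta_j(\cdot,e_j)e_j$. Then $K_0=K-Z$ is compact and quasinilpotent [GK1, Ch. I, §4].

The numbers $\operatorname{Im}\zeta_j$ are diagonal entries of $\operatorname{Im}K$. Hence the sum of the moduli of any $n$ of them is at most the sum of the first $n$ singular values of $\operatorname{Im}K$, which is $o(n^{1-1/p})$. Thus $\operatorname{Im}Z\in\mathfrak S^0_{p,\infty}$. This is the first assertion, and it gives $\operatorname{Im}K_0\in\mathfrak S^0_{p,\infty}$.

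The operator $K_0$ is the triangular truncation of $2i\operatorname{Im}K_0$ along a maximal chain of its invariant subspaces. By Matsaev's theorem, this truncation is bounded in $\mathfrak S_r$ for $1<r<\infty$ [GK2, Ch. I and III]. By interpolation it is bounded in $\mathfrak S_{p,\infty}$. It maps finite rank operators into $\mathfrak S_r$ with $r<p$, so it preserves $\mathfrak S^0_{p,\infty}$. Therefore $\operatorname{Re}K-\operatorname{Re}Z\in\mathfrak S^0_{p,\infty}$, which proves the second assertion. ∎

Let $S=S^*=S^{-1}$. For compact $A=A^*$, let $\iota(A)$ be the index of the pair of negative spectral projections of $S-A$ and $S$. We use the following standard properties; see [P].

- $\iota(0)=0$, and $\iota(A)$ is nondecreasing in $A$.
- $\iota$ is locally constant where $S-A$ is invertible.
- Along a continuous path, the jump of $\iota$ across an isolated non-invertible point is at most $\dim\ker(S-A)$ in modulus.

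**2. Asymptotics of singular values.** We need the following case of the asymptotic formula in [KS, §2].

**Theorem 2.2 ([KS]).** *Let $f,g$ be bounded measurable square matrix functions on $\mathbb T^d$. Let $\mathbb V(n)=|n|^{-d/p}(\vartheta(n/|n|)\mathbb 1+o(1))$, with scalar $\vartheta\in C(\mathbb S^{d-1})$. Then*

$$\mathcal D_p(f\Phi\mathbb V\Phi^*g)=\frac1{d(2\pi)^d}\int_{\mathbb S^{d-1}}|\vartheta|^p\,dS\int_{\mathbb T^d}\|f(k)g(k)\|^p_{\mathfrak S_p}\,dk.$$

Only the product $fg$ enters the formula. This is how the approximate commutation will be used.

Let $P_+$ and $P_-$ be the spectral projections of $H$ below and above $\lambda$. Put

$$S=P_+-P_-,\qquad L=|H-\lambda|^{-1/2},\qquad B=LVL,\qquad B_{\sigma\sigma'}=P_\sigma BP_{\sigma'}.$$

**Proposition 2.3.** *Under the assumptions of Theorem 1.1, $B\in\mathfrak S_{p,\infty}$ and*

$$B_{+-}\in\mathfrak S^0_{p,\infty},\qquad\mathcal D_p^\pm(B_{\sigma\sigma})=\rho_\sigma(\lambda)\Theta_\pm,\quad\sigma=\pm.$$

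*Proof.* We first show that

$$\mathcal D_p(B_{\sigma\sigma'})=\delta_{\sigma\sigma'}\,\rho_\sigma(\lambda)(\Theta_++\Theta_-).\tag{2.1}$$

In case (G), this is Theorem 2.2 with $f=P_\sigma(k)L(k)$ and $g=L(k)P_{\sigma'}(k)$.

In case (C), let $\omega_j$ be the Neumann eigenvalues of the cube $\Omega$. Since $p>d/2$, we have $\sum(1+\omega_j)^{-p}<\infty$. Let $\Pi_l$ be the projection onto the first $l$ Neumann eigenfunctions, acting in each cell, with $\Pi_0=0$. Regard a sequence $y(n)\ge0$ as a function constant on cells. The operator $L$ maps $L_2$ boundedly into $H^1(\mathbb R^d)\subset\bigoplus_nH^1(\Omega+n)$. The variational principle therefore gives

$$n\big(s,Ly(1-\Pi_l)L\big)\le\sum_{j>l}\#\{n:\ Cy(n)>s(1+\omega_j)\}.\tag{2.2}$$

Put $V_\circ(n)=|n|^{-d/p}\vartheta(n/|n|)$ and $V_\circ(0)=0$. Apply (2.2) with $l=0$ and $y(n)=\sup_{\Omega+n}|V-V_\circ|=o(|n|^{-d/p})$. By dominated convergence, $B-LV_\circ L\in\mathfrak S^0_{p,\infty}$. Taking $y=|V_\circ|$ instead shows that $LV_\circ\Pi_lL\to LV_\circ L$ in $\mathfrak S_{p,\infty}$ as $l\to\infty$.

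Let $f_\sigma(k)$ be the restriction of $P_\sigma(k)L(k)$ to $\operatorname{Ran}\Pi_l$. By polar decomposition, $P_\sigma LV_\circ\Pi_lLP_{\sigma'}$ has the same nonzero singular values as $|f_\sigma|\Phi V_\circ\Phi^*|f_{\sigma'}|$. Here $|f_\sigma|$ is a bounded $l\times l$ matrix function, so Theorem 2.2 applies. The integrand is

$$\big\||f_\sigma||f_{\sigma'}|\big\|^p_{\mathfrak S_p}=\|P_\sigma(k)L(k)\Pi_lL(k)P_{\sigma'}(k)\|^p_{\mathfrak S_p}.$$

Since $L(k)$ is bounded in $\mathfrak S_{2p}$ uniformly in $k$, this converges boundedly to $\delta_{\sigma\sigma'}\sum_s(\lambda-E_s(k))_\sigma^{-p}$. This proves (2.1).

It remains to separate the signs. We have $-V_-\le V\le V_+$, and (2.1) applies to $V_+$ and $V_-$. Hence

$$\limsup_{s\to0}s^pn_\pm(s,B_{\sigma\sigma})\le\rho_\sigma(\lambda)\Theta_\pm.$$

Since $n_++n_-=n$, formula (2.1) forces both limits to exist and to equal these bounds. ∎

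**3. Perturbation of critical couplings.** In the rest of §2 we assume the hypotheses of Theorem 1.3, and all perturbations belong to $C_0^\infty$. Put $I_T=I\cap[-T,T]$. Let $m(V,T)$ be the number of critical couplings of $V$ in $I_T$, and let

$$\delta(V,T)=\min_{t\in I_T}\operatorname{dist}\big(\lambda,\sigma(H+tV)\big).$$

In the uniform norm, $\delta(\cdot,T)$ is continuous and $m(\cdot,T)$ is upper semicontinuous. Let $\mathscr Y$ be the space of real $C_0^\infty$ functions supported in $\{|x|>R\}$. "Small in $\mathscr Y$" refers to any prescribed norm dominating the uniform one.

Let $t_0$ be a real critical coupling of $V$, and let $u_1,\dots,u_\varkappa$ be a real basis of $\ker(H+t_0V-\lambda)$. For a bounded function $y$, put $M(y)=[(yu_i,u_j)]$. The Schur complement of $H+t(V+y)-\lambda$ with respect to this kernel is an analytic matrix function

$$F(t,y)=(t-t_0)M(V)+t_0M(y)+O\big((|t-t_0|+\|y\|_\infty)^2\big).\tag{2.3}$$

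Near $t_0$, the critical couplings of $V+y$ are the zeros of $\det F(\cdot,y)$, with the same multiplicities, and $\dim\ker F=\dim\ker(H+t(V+y)-\lambda)$ [GoS]. In particular, $t_0$ is simple if and only if $\varkappa=1$ and $M(V)\ne0$.

The functions $u_i$ are continuous, and no nontrivial linear combination of them vanishes on an open set [RS, Theorem XIII.63]. A real quadratic form in two variables is either definite or a product of real linear forms. Consequently,

$$\text{if }\varkappa\ge2,\text{ then }u_1^2,\ u_1u_2,\ u_2^2\text{ are linearly independent on }\{|x|>R\}.\tag{2.4}$$

**Proposition 2.4.** *Let $m(V,T)>0$. There are arbitrarily small $y\in\mathscr Y$ such that one of the following holds:*

- *$m(V+y,T)<m(V,T)$;*
- *$m(V+y,T)=m(V,T)$, and $V+y$ has a simple critical coupling in $I_T$.*

*Proof.* Take a small open ball in $\mathscr Y$ on which $m(V+y,T)\le m(V,T)$, and suppose that equality holds throughout the ball. Consider all pairs $(y,t_0)$ with $y$ in the ball and $t_0\in I_T$ critical for $V'=V+y$. Choose a pair of least multiplicity, and among these one with least $\varkappa$.

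Perturb $V'$ by $sy'$, where $y'\in\mathscr Y$ and $s$ is small and real. Since $m$ does not drop, the critical couplings issuing from $t_0$ remain in $I_T$. By minimality they form a single point $t(s)$, at which the kernel has dimension $\varkappa$. The function $t(s)$ is analytic, because $1/t(s)$ is the mean of an isolated group of eigenvalues of an analytic family.

Thus $F(t(s),sy')=0$, and (2.3) gives $t'(0)M(V')+t_0M(y')=0$. So every matrix $M(y')$ is a multiple of $M(V')$. By (2.4), $\varkappa=1$. Since $u_1$ does not vanish identically for $|x|>R$, we also have $M(V')\ne0$. Hence $t_0$ is simple. ∎

The next proposition removes a real critical coupling.

**Proposition 2.5.** *Let $t_0\in I_T$ be a simple critical coupling of both $V$ and $w$, with eigenfunctions $u$ and $\varphi$. Suppose that*

$$(Vu,u)(w\varphi,\varphi)<0$$

*and that $w$ has no other critical coupling in $I_T$. Then, as $|n|\to\infty$ in $\mathbb Z^d$, there are numbers $a_n\to1$ and arbitrarily small $y_n\in\mathscr Y$ such that $V^{(n)}=V+a_nw(\cdot-n)+y_n$ satisfies*

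$$m(V^{(n)},T)<m(V,T)\quad\text{for large }|n|,\tag{2.5}$$

$$\liminf_{|n|\to\infty}\delta(V^{(n)},T')\ge\min\{\delta(V,T'),\delta(w,T')\}\quad\text{for every }T'.\tag{2.6}$$

*Proof.* 1) Put $G=(H-\lambda)^{-1}$, $W_1=|V|^{1/2}$, $W_2=|w|^{1/2}$ and $K_i=W_iGW_i$. Let $J_1=\operatorname{sgn}V$ and $J_2=\operatorname{sgn}w$ act in $L_2(\{V\ne0\})$ and $L_2(\{w\ne0\})$. Let $U_n$ be translation by $n$.

For $a>0$ and large $|n|$, the critical couplings of $V+aw(\cdot-n)$ are the values of $t$ at which

$$\mathcal M_n(t,a)=\begin{pmatrix}J_1+tK_1&t\sqrt a\,C_n\\ t\sqrt a\,C_n^*&J_2+taK_2\end{pmatrix},\qquad C_n=W_1GU_nW_2,$$

is not invertible. Since $GW_1$ is compact and multiplication by $W_2(\cdot-n)$ tends strongly to zero, $\|C_n\|\to0$. So as $|n|\to\infty$ and $a\to1$, these critical couplings converge, with multiplicities, to those of $V$ and $w$ taken together. To prove (2.5) it suffices to arrange that none lies in a fixed real neighbourhood $\mathcal I$ of $t_0$.

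2) At $(t_0,1)$, the kernel of the limit operator is spanned by $\psi_1=J_1W_1u$ and $\psi_2=J_2W_2\varphi$. Take the Schur complement of $\mathcal M_n$ with respect to this plane. It is a real symmetric matrix with diagonal entries $f_n,g_n$ and off-diagonal entry $b_n$, defined in a fixed neighbourhood of $(t_0,1)$.

This matrix converges in $C^1$ to $\operatorname{diag}(f(t),g(ta))$, where $f(t_0)=g(t_0)=0$ and

$$f'(t_0)=(K_1\psi_1,\psi_1)=-\frac{(Vu,u)}{t_0},\qquad g'(t_0)=-\frac{(w\varphi,\varphi)}{t_0}.$$

The map $(t,a)\mapsto(f(t),g(ta))$ has nonzero Jacobian at $(t_0,1)$. Hence there are points $(t_n,a_n)\to(t_0,1)$ at which $f_n=g_n=0$.

On a small fixed interval $\mathcal I$, the functions $f_n(\cdot,a_n)$ and $g_n(\cdot,a_n)$ are strictly monotone in opposite directions. Therefore $f_ng_n-b_n^2<0$ for $t\in\mathcal I\setminus\{t_n\}$. If $b_n(t_n,a_n)\ne0$, there is no critical coupling in $\mathcal I$, and we take $y_n=0$.

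3) Suppose that $b_n(t_n,a_n)=0$. Then $t_n$ is the only critical coupling of $V'=V+a_nw(\cdot-n)$ in $\mathcal I$, and its kernel is two-dimensional. In the corresponding basis, $M(V')$ is $-t_n$ times the $t$-derivative of the Schur complement. For large $|n|$ it is therefore nondegenerate and indefinite.

Choose a basis in which $M(V')=\operatorname{diag}(1,-1)$. By (2.4), there is $y\in\mathscr Y$ with $M(y)=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Formula (2.3) gives

$$\det F(t,sy)=-(t-t_n)^2-t_n^2s^2+O\big((|t-t_n|+|s|)^3\big).$$

Thus $y_n=sy$, with small $s\ne0$, leaves no critical coupling in $\mathcal I$. This proves (2.5).

4) Take $y_n\to0$. Choose smooth functions with $\chi_1^2+\chi_2^2=1$ such that $\chi_1=1$ on $\operatorname{supp}V$ and $\chi_2=1$ on $\operatorname{supp}w+n$. They can be chosen with first and second derivatives tending uniformly to zero as $|n|\to\infty$.

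Let $t\in I_{T'}$, and let $\psi$ be a unit vector with $\|(H+tV^{(n)}-\lambda)\psi\|\le C$. Then $\psi$ is bounded in $H^2$, and uniformly in $t$ and $\psi$,

$$\|(H+tV^{(n)}-\lambda)\psi\|^2=\|(H+tV-\lambda)\chi_1\psi\|^2+\|(H+tw(\cdot-n)-\lambda)\chi_2\psi\|^2+o(1).$$

By periodicity of $H$, this gives (2.6). ∎

The added bump must not create other critical couplings of comparable size.

**Proposition 2.6.** *There are $v_\pm\in C_0^\infty$ with $\pm v_\pm\ge0$, and $\theta>1$, such that $t=1$ is a simple critical coupling of $v_\pm$ and is its only critical coupling in $I_\theta$.*

*Proof.* For $0\le v\in C_0^\infty$, put $K_v=v^{1/2}(\lambda-H)^{-1}v^{1/2}$ and $\mu_\pm=\max\sigma(\pm K_v)$. The critical couplings of $\pm v$ are the reciprocals of the nonzero eigenvalues of $\pm K_v$. For each sign we first find $v$ such that

$$\mu_\pm>0\ \text{ if }I=[0,\infty),\qquad\mu_\pm>\mu_\mp\ \text{ if }I=\mathbb R.\tag{2.7}$$

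Take $v(x)=\chi((x-x_0)/\ell)$, where $\chi\in C_0^\infty$, $0\le\chi\le1$ and $\chi(0)=1$.

1) Let $\ell\to\infty$. Then $v\le1$ and $v\to1$ strongly, so

$$\mu_+\to(\lambda-\Lambda_1)^{-1},\qquad\mu_-\to(\Lambda_2-\lambda)^{-1}.$$

This gives (2.7) for $I=[0,\infty)$. It also gives the upper sign for $I=\mathbb R$ when $\lambda<(\Lambda_1+\Lambda_2)/2$.

2) Let $\ell\to0$ and $d\ge2$. The projection $P_+$ is bounded from $L_1$ to $L_2$, because $e^{-H}$ is. Hence $\mu_+\le C\|v\|_{L_1}$. Next, $(H-\lambda)^{-1}\ge(C-\Delta)^{-1}-CP_+$. Testing $-K_v$ on $v^{1/2}$ gives

$$\mu_-\ge\|v\|_{L_1}^{-1}\big((C-\Delta)^{-1}v,v\big)-C\|v\|_{L_1}.$$

The kernel of $(C-\Delta)^{-1}$ tends to infinity at the diagonal, so $\mu_-/\|v\|_{L_1}\to\infty$. This gives the lower sign in (2.7).

3) Let $\ell\to0$ and $d=1$. The kernel $g(x,y)$ of $(\lambda-H)^{-1}$ is continuous. So $K_v/\|v\|_{L_1}$ differs by $o(1)$ in norm from a rank one operator with eigenvalue $g(x_0,x_0)$.

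Up to a constant factor, $g(x,x)$ is the product of the solutions decaying at $+\infty$ and at $-\infty$. The first solution has a zero, since $\lambda>\inf\sigma(H)$. This zero is simple and is not a zero of the second solution. Hence $g(x,x)$ takes both signs, which gives both cases of (2.7).

4) By (2.7), the critical coupling of $\pm v$ of least modulus in $I$ is $t_0=1/\mu_\pm>0$. The matrix $M(v)$ at $t_0$ is positive definite, since $vu=0$ for a function $u$ in the kernel would give $Hu=\lambda u$.

Take $0\le y\in C_0^\infty$ with integral one, concentrated near a point where $(u_1,\dots,u_\varkappa)\ne0$. Then $M(y)$ is close to a nonzero matrix of rank one. So the largest of the eigenvalues $\beta_i\ge0$ of $M(v)^{-1}M(y)$ is simple. By (2.3), the critical couplings of $\pm(v+sy)$ near $t_0$ are $t_0(1-s\beta_i+o(s))$. For small $s>0$ the least of them is simple. Multiplying $\pm(v+sy)$ by this number gives $v_\pm$. ∎

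## 3. Proofs of Theorems 1.1, 1.2 and 1.3

**1. Proof of Theorem 1.1.** We have $V(\lambda-H)^{-1}=(VL)(SL)$ and $(SL)(VL)=SB$. So the critical couplings, with their multiplicities, are the reciprocals of the nonzero eigenvalues of $K=SB$.

Put $B_0=B_{++}+B_{--}$ and $B'=B-B_0$. By Proposition 2.3,

$$\operatorname{Im}K=-iSB'\in\mathfrak S^0_{p,\infty},\qquad\operatorname{Re}K=B_{++}-B_{--},\qquad\mathcal D_p^+(\operatorname{Re}K)=\Gamma^\uparrow+\Gamma^\downarrow.$$

Apply Proposition 2.1 with $s=1/\tau$. An eigenvalue with $|\zeta|>s$ and $\varepsilon\le|\arg\zeta|\le\pi-\varepsilon$ has $|\operatorname{Im}\zeta|>s\sin\varepsilon$. There are $o(s^{-p})$ such eigenvalues, which is the first assertion.

Now let $0<\varepsilon'<\varepsilon$. Up to $o(s^{-p})$, the number of eigenvalues with $|\zeta|>s$ and $|\arg\zeta|<\varepsilon$ lies between $\#\{\operatorname{Re}\zeta>s\}$ and $\#\{\operatorname{Re}\zeta>s\cos\varepsilon'\}$. Letting $\varepsilon'\to0$ gives (1.1), and with it the upper bound in (1.2).

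For the lower bound, note that $L(\lambda-H-tV)L=S-tB$. Hence $N(\lambda,\tau)\ge|\iota(\tau B)|$ for every non-critical $\tau$. Since $B'$ anticommutes with $S$, the operator $|B'|\in\mathfrak S^0_{p,\infty}$ commutes with $S$. Moreover,

$$B_0-|B'|\le B\le B_0+|B'|.$$

If $A$ commutes with $S$, then $\iota(\tau A)$ is the number of eigenvalues of $A_{++}$ in $(1/\tau,\infty)$ minus the number of eigenvalues of $A_{--}$ in $(-\infty,-1/\tau]$. For $A=B_0\pm|B'|$, Proposition 2.3 shows that this equals $\tau^p(\Gamma^\uparrow-\Gamma^\downarrow+o(1))$. By monotonicity the same holds for $\iota(\tau B)$. ∎

**2. Proof of Theorem 1.2.** 1) Write $H-\lambda_0=-\mathcal A$, where $\mathcal A$ is the adjacency operator. The reflection $x\mapsto x^*$ in the plane $x_1=0$ is an automorphism of $G_d$ which exchanges the $a$-vertices and the $b$-vertices. Put $Uu(x)=u(x^*)$ at $a$-vertices and $Uu(x)=-u(x^*)$ at $b$-vertices. Then $U^2=-1$, and $U$ anticommutes with both $\mathcal A$ and $V$.

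Suppose that $\ker(\mathcal A-tV)\ne0$. Then this kernel contains $u\ne0$ with $Uu=\pm iu$. The edges crossing the plane $x_1=0$ join $a_n$ to $a_n^*$, where $n_1=1$. Therefore

$$0=\operatorname{Im}\big((\mathcal A-tV)u,\mathbf 1_{\{x_1>0\}}u\big)=\operatorname{Im}\sum_{n_1=1}u(a_n^*)\overline{u(a_n)}=\pm\sum_{n_1=1}|u(a_n)|^2.$$

So $u$ vanishes on the two layers $x_1=\pm\frac14$. The operator $\mathcal A$ connects neighbouring layers only. Each connecting block is either the identity or has symbol $2d+2\sum_{j\ge2}\cos k_j\ge2$, so it is invertible. Solving the equation layer by layer gives $u=0$, a contradiction.

2) Let $\mathcal A_\beta$ be the adjacency operator in which the edge through the origin has weight $\beta\in[0,1]$. Put $H_\beta=3-\mathcal A_\beta$, so that $H_1=H$. The double edges alone have spectrum $\pm2$, and the remaining part has norm at most one. Hence no $H_\beta$ has spectrum in the gap $(2,4)$.

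The operator $H_0+tV$ splits into two half-line Jacobi matrices. Their eigenvalues are simple, and they increase on the right half-line and decrease on the left. Fix a compact interval $\mathcal J$ in the gap. For an eigenvalue $E(t)\in\mathcal J$ with normalized eigenfunction $u$, we have $|E'|=(|V|u,u)$ and

$$c\le\|tVu\|^2\le t^2\|V\|_\infty(|V|u,u).$$

Thus

$$ct^{-2}\le|E'(t)|\le\|V\|_\infty.\tag{3.1}$$

Let $t_i(\lambda)$ and $s_j(\lambda)$ be the successive times at which the right and left eigenvalues pass $\lambda$. Since $H-H_0$ has rank two, Theorem 1.1 applied to $V_+$ and $-V_-$ gives

$$\#\{t_i<\tau\}\sim\Gamma^\uparrow\tau^p,\qquad\#\{s_j<\tau\}\sim\Gamma^\downarrow\tau^p.\tag{3.2}$$

By (3.1), $t_i-s_j$ increases in $\lambda$ with derivative at least $1/\|V\|_\infty$. So the set of $\lambda\in\mathcal J$ with $|t_i-s_j|<(i+j)^{-3}$ has measure $O((i+j)^{-3})$. By the Borel–Cantelli lemma, almost every $\lambda$ belongs to only finitely many of these sets. Fix such a point in the interior of $\mathcal J$.

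Merge the two sequences. Call $T$ *separating* if it is the midpoint of two consecutive terms belonging to different sequences. By (3.2), the ratio of consecutive separating times tends to one, and a large separating $T$ is at distance at least $cT^{-3p}$ from all terms. By (3.1),

$$\operatorname{dist}\big(\lambda,\sigma(H_0+TV)\big)\ge cT^{-3p-2}.\tag{3.3}$$

Suppose that $(H_\beta+TV)u=\lambda u$ with $\|u\|=1$. The equation gives $|u(x)|\le C_xT^{-1}\max_{y\sim x}|u(y)|$. Iterating, $u(\pm\frac14)=O(T^{-l})$ for every $l$. Then $\|(H_0+TV-\lambda)u\|=O(T^{-l})$, which contradicts (3.3).

Hence at large separating times $\lambda\notin\sigma(H_\beta+TV)$ for all $\beta$. By homotopy invariance, the net number of eigenvalues passing $\lambda$ between consecutive separating times is the same for $H$ and $H_0$. For $H_0$, all these passages have the same direction. So for separating $T$,

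$$N(\lambda,T)\ge\#\{t_i<T\}+\#\{s_j<T\}-O(1).$$

Together with (3.2), the monotonicity of $N$ and the upper bound in (1.2), this proves the claim. ∎

**3. Proof of Theorem 1.3.** Take $v_\pm$ and $\theta$ from Proposition 2.6, and put $\delta_*=\min_\pm\delta(v_\pm,1/\theta)>0$. Choose $T_0>0$ with $m(V_0,T_0)=0$, and let $T_j=\theta^jT_0$. We construct potentials $V_j\in V_0+\mathscr Y$ and numbers $\delta_i\in(0,\delta_*)$ such that

$$m(V_j,T_j)=0,\qquad\delta(V_j,T_i)>\delta_i\quad\text{for }i<j.\tag{3.4}$$

These conditions hold for $j=0$, and they are open in the uniform norm.

**The inductive step.** Start with $V=V_j$, and suppose that $m(V,T_{j+1})>0$. By Proposition 2.4, a small correction preserving (3.4) either lowers $m(V,T_{j+1})$, or keeps it unchanged and provides a simple critical coupling $t_0\in I$ with $T_j<|t_0|\le T_{j+1}$.

In the second case let $u$ be the eigenfunction. Put $w=v_\pm/t_0$, where the sign is opposite to that of $t_0(Vu,u)$. Then $t_0$ is a simple critical coupling of $w$, and the sign condition of Proposition 2.5 holds. Since $\theta|t_0|>T_{j+1}$, the potential $w$ has no other critical coupling in $I_{T_{j+1}}$. Moreover,

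$$\delta(w,T_j)>0,\qquad\delta(w,T_i)\ge\delta_*>\delta_i\quad\text{for }i<j.$$

By Proposition 2.5, adding a distant translate of $aw$, with $a$ close to one, and a small correction lowers $m(V,T_{j+1})$ and preserves (3.4).

After at most $m_j=m(V_j,T_{j+1})$ such steps we reach a potential $V_{j+1}$ with $m(V_{j+1},T_{j+1})=0$. Choose $0<\delta_j<\min\{\delta_*,\delta(V_{j+1},T_j)\}$. Then (3.4) holds with $j+1$ in place of $j$.

**Passage to the limit.** Let $r=d+1$. The bumps added at stage $j$ can be taken with disjoint supports and with $a\le2$. The corrections at this stage can be taken with total norm at most $T_j^{-1}$ in both $C^j$ and $L_r$. Hence

$$\|V_{j+1}-V_j\|_{C^l}\le C_l\theta^{-j}\quad\text{for }j\ge l.\tag{3.5}$$

So $V_j$ converges, uniformly with all derivatives, to a smooth function $V$. This function and its derivatives vanish at infinity, and $V=V_0$ for $|x|\le R$. By (3.4), $\delta(V,T_i)\ge\delta_i>0$ for every $i$. Since $T_i\to\infty$, we conclude that $\lambda\notin\sigma(H+tV)$ for all $t\in I$.

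It remains to prove integrability. Weyl's inequality and the Kato–Seiler–Simon estimate [Si, Theorems 1.15 and 4.1] give

$$m_j\le T_{j+1}^r\|V_j(\lambda-H)^{-1}\|^r_{\mathfrak S_r}\le CT_j^r\|V_j\|_{L_r}^r.$$

Therefore

$$\|V_{j+1}-V_j\|_{L_r}\le C(m_j^{1/r}+1)T_j^{-1}\le C(\|V_j\|_{L_r}+1).$$

These norms grow at most exponentially in $j$. Interpolating with (3.5) for $l=0$ shows that $\sum_j\|V_{j+1}-V_j\|_{L_q}<\infty$ for sufficiently large $q$. ∎
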